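\documentclass[11pt,a4paper]{article}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\tv}{\mathrm{TV}}
\newcommand{\pt}{\partial_t}
\newcommand{\px}{\partial_x}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\sgn}{sgn}

\title{A variational existence proof for traffic regulated\\ by an autonomous vehicle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
An autonomous vehicle (AV) acting as a moving bottleneck can be described by a conservation law, an ODE and a flux constraint.
Garavello, Goatin, Liard and Piccoli showed by wave-front tracking that this system has a solution when the initial density and the desired speed of the AV have bounded variation.
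We give a short proof of their theorem, in which the cumulative vehicle count is built as a minimum of explicit convex functions.
From the theory of conservation laws we use only classical facts about the unconstrained equation.
\end{abstract}

\textit{Key Words:} Conservation laws; PDE-ODE system; moving bottlenecks; Lax--Hopf formula; total variation estimates.

\textit{AMS Subject Classifications:} 90B20, 35L65, 35F21.

\section{Introduction}

A vehicle which drives more slowly than the surrounding traffic limits the rate at which other cars can pass it.
If the vehicle is autonomous (briefly, an AV), its desired speed can therefore serve as a control on the whole flow.
Delle Monache and Goatin~\cite{DMG} modeled a slow vehicle by coupling the Lighthill--Whitham--Richards equation~\cite{LW,Ri} with an ODE through a moving flux constraint.
For a constant desired speed, existence of solutions was studied in~\cite{DMG} and by Liard and Piccoli~\cite{LP}.
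Garavello, Goatin, Liard and Piccoli~\cite{GGLP} then proved existence for desired speeds of bounded variation.

These proofs use wave-front tracking, as do later ones for related models~\cite{GM,MDM}.
In~\cite{GGLP} the method requires a constrained Riemann solver, grids adapted to the undercompressive shocks, interaction estimates for a Glimm type functional, and a bound on the variation of the AV speed.
The ODE is then recovered by a case analysis, based on seven lemmas taken or adapted from~\cite{LP}.
Sylla proved the convergence of finite volume schemes when the trajectory is prescribed~\cite{Sy2} or depends nonlocally on the density~\cite{Sy1}. In those settings the speed does not depend on a trace of the solution.

A second line of work describes traffic by the cumulative vehicle count~\cite{Ne}, which solves a Hamilton--Jacobi equation.
Bottlenecks enter its variational formula as shortcuts, in the theory of Daganzo~\cite{Dag}, or as internal conditions, in that of Claudel and Bayen~\cite{CB}.
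The construction closest to ours is the numerical algorithm of Simoni and Claudel~\cite{SC}, designed for a triangular flux and a constant desired speed.
It advances the bottleneck by a trial step, compares the counts at the two ends of the step, and adds an affine internal condition when the bottleneck is active.
Our scheme is a variant of theirs.
For fixed interfaces, see~\cite{CFGM} for the relation between the two equations, and~\cite{ADGG} for total variation bounds derived from Lax--Oleinik formulas.

Here we use such a scheme to prove the existence theorem of~\cite{GGLP}, with the same notion of solution and no additional hypothesis.
In particular, the density may vanish and the control may reach the maximal speed.
Our contribution is the analysis, which rests on a single observation, Lemma~\ref{le:first}: the first order condition at the \emph{earliest} minimizer in the variational formula tells us which densities the AV can create.
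This gives the total variation bound at each fixed time, with no study of wave interactions.
It also gives the ODE and the entropy condition at the AV position.
The scheme converges by Ascoli's theorem, and we need neither a Riemann solver nor strong convergence of the AV speeds.

Section~\ref{se:model} recalls the model and the Lax--Hopf formula.
The Cauchy problem is solved in Section~\ref{se:cauchy}: Subsection~\ref{sse:scheme} defines the scheme, Subsection~\ref{sse:tv} bounds the total variation, and Subsection~\ref{sse:existence} contains the main theorem and its proof.
For completeness, Appendix~\ref{se:kato} proves the one-dimensional Kato inequality.

\section{Description of the model}\label{se:model}

The density $\rho$ takes values in $[0,R]$, the cars have speed $v(\rho)$, and the flux is $f(\rho)=\rho v(\rho)$. The hypothesis of~\cite{GGLP} is the following.
\begin{itemize}
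\item[\textbf{(F)}] $v\in C^2([0,R];[0,+\infty[)$, $v(R)=0$, $v'<0$ on $]0,R[$, and $-B\le f''\le-\beta$ for some $B,\beta>0$.
\end{itemize}
We set $V=v(0)=f'(0)$, $\Lambda=\max|f'|$, $\R^+=[0,+\infty[$ and $a^+=\max\{a,0\}$.
The AV has position $y(t)$ and desired speed $u(t)\in[0,V]$.
Writing $\rho_\pm(t)=\lim_{x\to y(t)^\pm}\rho(t,x)$, the system reads
\begin{equation}\label{eq:model}
\begin{cases}
\pt\rho+\px f(\rho)=0,\\
\dot y=\min\{u,v(\rho_+)\},\\
f(\rho_\pm)-\dot y\,\rho_\pm\le F(\dot y),\\
\rho(0,\cdot)=\rho_0,\quad y(0)=y_0.
\end{cases}
\end{equation}
Here $\alpha\in\,]0,1[$ is fixed, and the maximal passing rate
\begin{equation}\label{eq:F}
F(w)=\max_{a\in[0,\alpha R]}\big(\alpha f(a/\alpha)-wa\big)=\alpha\max_{r\in[0,R]}\big(f(r)-wr\big)
\end{equation}
is continuous, nonnegative and nonincreasing. For $w\in[0,V]$ define
\[
G(w,r)=f(r)-wr-F(w),\qquad I_w=\{r\in[0,R]:\ G(w,r)\ge0\}.
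\]
Note that $G(w,0)\le0$ and $G(w,R)\le0$. We denote by $|E|$ the Lebesgue measure of a set $E$.

\begin{lemma}\label{le:I}
The set $I_w$ is a nonempty interval $[\check\rho_w,\hat\rho_w]$, the function $G(w,\cdot)$ vanishes exactly at its endpoints, and $v\ge w$ on $I_w$. Moreover
\begin{equation}\label{eq:I}
|I_w\setminus I_{w'}|\le\frac2\beta\,|w-w'|\qquad\text{for all }w,w'\in[0,V].
\end{equation}
\end{lemma}

\begin{proof}
Let $a$ attain the first maximum in~\eqref{eq:F}. By concavity $f(a)\ge\alpha f(a/\alpha)$, so $a\in I_w$.
The first two assertions follow, since $G(w,\cdot)$ is strictly concave and is nonpositive at $0$ and $R$.
The third follows from $v(0)=V$ and from $r(v(r)-w)\ge F(w)\ge0$ on $I_w$.

Using $a$ as a competitor in the definition of $F(w')$, we find
\[
G(w',r)\le G(w,r)-(w'-w)(r-a).
\]
The right-hand side is negative if $w'>w$ and $r>\hat\rho_w$, and also if $w'<w$ and $r<\check\rho_w$.
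Hence $\hat\rho_w$ and $\check\rho_w$ are both nonincreasing in $w$. Next,
\[
w=\int_0^1f'\big(\theta\hat\rho_w+(1-\theta)\check\rho_w\big)\,d\theta.
\]
Indeed, for $w=V$ both endpoints are $0$.
For $w<V$ they are distinct, because $\max G(w,\cdot)=(\alpha^{-1}-1)F(w)>0$, and the chord of $f$ between them has slope $w$.
Subtracting these identities for $w$ and $w'$ and using the monotonicity, we get
$|w-w'|\ge\frac\beta2\big(|\hat\rho_w-\hat\rho_{w'}|+|\check\rho_w-\check\rho_{w'}|\big)$,
which implies~\eqref{eq:I}.
\end{proof}

For $t\ge0$ and $x\in\R$, let
\[
L(t,x)=\max_{r\in[0,R]}\big(tf(r)-xr\big).
\]
This function is nonnegative, Lipschitz continuous, convex and positively homogeneous, hence subadditive.
It is nondecreasing in $t$, and its slopes in $x$ lie in $[-R,0]$.
For $t>0$ the maximizer $r$ is unique, so $L$ is $C^1$ there, with gradient $(f(r),-r)$. Moreover
\begin{equation}\label{eq:far}
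L(t,x)=R\,(-x)^+\qquad\text{if }|x|\ge\Lambda t,
\end{equation}
and at such points, when $t>0$, the maximizer is $0$ or $R$.

We use the following classical result on the equation without AV; see~\cite[Sections 3.3 and 3.4]{Ev} and~\cite[Sections 6.2 and 11.4]{Daf}.

\begin{theorem}[Lax--Hopf formula]\label{th:LH}
Let $g:\R\to\R$ be Lipschitz continuous with $-R\le g'\le0$, and set
\[
S_tg(x)=\min_{z\in\R}\big\{g(z)+L(t,x-z)\big\}.
\]
The minimum is attained at some $z$ with $|x-z|\le\Lambda t$.
The function $S_tg(x)$ is Lipschitz continuous in $(t,x)$, and $S_0g=g$.
The function $\varrho=-\px S_tg$ is the Kruzhkov entropy solution of $\pt\varrho+\px f(\varrho)=0$ with initial datum $-g'$.
It satisfies $\pt S_tg=f(\varrho)$ a.e., and $\tv(\varrho(t,\cdot))\le\tv(g')$ for all $t\ge0$.
\end{theorem}

To compare with the usual statement, extend $f$ to a uniformly concave function on $\R$ and take the Hamiltonian $q\mapsto-f(-q)$.
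Its Legendre transform is at least $L(1,\cdot)$, with equality on $[f'(R),f'(0)]$.
Since $-R\le g'\le0$, the minimum above is attained with $(x-z)/t$ in this interval, so the two formulas agree.

\section{The Cauchy problem}\label{se:cauchy}

Fix $y_0\in\R$, and let $\rho_0\in L^1(\R;[0,R])$ and $u:\R^+\to[0,V]$ have finite total variation. We take $u$ right continuous.
The notion of solution is that of~\cite[Definition 3.1]{GGLP}. For $\kappa\notin[0,R]$, the value $f(\kappa)$ may be chosen arbitrarily.

\begin{definition}\label{def:sol}
A solution to~\eqref{eq:model} is a pair $(\rho,y)$ with the following properties.
\begin{enumerate}
\item $\rho\in C^0(\R^+;L^1(\R;[0,R]))$, and $\tv(\rho(t,\cdot))<+\infty$ for every $t\ge0$.
\item $y\in W^{1,1}_{\rm loc}(\R^+;\R)$ and $y(0)=y_0$.
\item For all $\kappa\in\R$ and $\varphi\in C^1_c(\R^2;\R^+)$,
\begin{equation}\label{eq:entropy}
\mathcal E_\kappa(\varphi)+2\int_{\R^+}G(\dot y(t),\kappa)^+\,\varphi(t,y(t))\,dt\ge0,
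\end{equation}
where
\begin{align*}
\mathcal E_\kappa(\varphi)={}&\int_{\R^+}\!\int_\R\Big(|\rho-\kappa|\,\pt\varphi+\sgn(\rho-\kappa)\big(f(\rho)-f(\kappa)\big)\px\varphi\Big)\,dx\,dt\\
&+\int_\R|\rho_0-\kappa|\,\varphi(0,x)\,dx.
\end{align*}
\item $f(\rho_\pm)-\dot y\,\rho_\pm\le F(\dot y)$ for a.e.\ $t>0$.
\item $\dot y=\min\{u,v(\rho_+)\}$ for a.e.\ $t>0$.
\end{enumerate}
\end{definition}

\subsection{Lax--Hopf approximation}\label{sse:scheme}

We construct the number $N(t,x)$ of cars ahead of $x$ at time $t$, so that $\rho=-\px N$.
A \emph{source} is a triple $p=(s,z,m)$, which stands for the requirement $N(s,z)\le m$. We associate with it the function
\[
K_p(t,x)=m+L(t-s,x-z),\qquad t\ge s.
\]
For $t>s$ we write $r_p=-\px K_p\in[0,R]$, so that $\pt K_p=f(r_p)$. By subadditivity,
\begin{equation}\label{eq:sub}
K_p(t,x)\le K_p(\tau,\xi)+L(t-\tau,x-\xi)\qquad\text{for }s\le\tau\le t,\quad \xi\in\R.
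\end{equation}
By homogeneity, equality holds when $(\tau,\xi)$ lies on the segment from $(s,z)$ to $(t,x)$.

Let $N_0(x)=\int_x^{+\infty}\rho_0$. The \emph{initial sources} are the triples $(0,z,N_0(z))$, and the minimum of the corresponding functions $K_p$ is
\[
C_{-1}(t,x)=M_{-1}(t,x):=S_tN_0(x).
\]
Fix $h>0$, and set $t_j=jh$ and $u_j=u(t_j)$. For $j=0,1,\dots$, given $M_{j-1}$ and $y_j$, we perform two steps.

\smallskip
\textbf{Step 1.} The AV tries to move at its desired speed, and lets cars pass at the maximal rate.
That is, we set $n_j=M_{j-1}(t_j,y_j)$ and add the sources
\[
P_j(s)=\big(s,\ y_j+(s-t_j)u_j,\ n_j+(s-t_j)F(u_j)\big),\qquad s\in[t_j,t_{j+1}].
\]
For $t\ge t_j$, define
\begin{equation}\label{eq:C}
C_j(t,x)=\min_{t_j\le s\le\min\{t,t_{j+1}\}}K_{P_j(s)}(t,x),\qquad M_j=\min\{M_{j-1},C_j\}.
\end{equation}

\textbf{Step 2.} If the AV has overtaken some cars, it is moved back behind them:
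\begin{equation}\label{eq:y}
y_{j+1}=\max\big\{x\le y_j+hu_j:\ M_j(t_{j+1},x)\ge n_j\big\}.
\end{equation}

The set in~\eqref{eq:y} contains $y_j$, because $C_j\ge n_j$ and $M_{j-1}$ is nondecreasing in time for $t\ge t_j$.
If $y_{j+1}<y_j+hu_j$, then $n_{j+1}=n_j$ by continuity.
Otherwise the source $P_j(t_{j+1})$ gives $n_{j+1}\le n_j+hF(u_j)$. In both cases
\begin{equation}\label{eq:steps}
0\le y_{j+1}-y_j\le hu_j,\qquad 0\le n_{j+1}-n_j\le hF(u_j).
\end{equation}
By~\eqref{eq:sub} and the choice of $n_j$, the source $P_j(t_j)$ is redundant:
\begin{equation}\label{eq:redundant}
M_{j-1}\le K_{P_j(t_j)}\qquad\text{for }t\ge t_j.
\end{equation}
In particular $M_j=M_{j-1}$ at time $t_j$, and we may define
\[
N^h=M_j\quad\text{on }[t_j,t_{j+1}]\times\R,\qquad \rho^h=-\px N^h\in[0,R].
\]
The function $N^h$ is Lipschitz continuous, since $C_j$ is the minimum over $\sigma\in[t_j,t_{j+1}]$ of the uniformly Lipschitz functions $(t,x)\mapsto K_{P_j(\min\{\sigma,t\})}(t,x)$.
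Also $0\le N^h\le C_{-1}\le\|\rho_0\|_{L^1}$, where the last bound follows by taking $z=x-Vt$ in $S_tN_0$.
Thus $\rho^h(t,\cdot)$ and $\px C_{-1}(t,\cdot)$ are integrable.

Call $(t,x)$ \emph{regular} if $t_J<t<t_{J+1}$ and $x\ne y_J+(t-t_J)u_J$ for some $J\ge0$.
The \emph{index} of such a point is the least $j\in\{-1,\dots,J\}$ with $C_j(t,x)=N^h(t,x)$.
If $j\ge0$, its \emph{first source} is $P_j(s)$, where $s$ is the least minimizer in~\eqref{eq:C}.
If $j=-1$, we take as first source any minimizing initial source with $|x-z|\le\Lambda t$.

\begin{lemma}\label{le:first}
Let $(t,x)$ be a regular point with index $j$ and first source $p=(s,z,m)$. Then $s<t$.
If $j\ge0$, then $r=r_p(t,x)$ satisfies
\begin{equation}\label{eq:first}
G(u_j,r)=0\qquad\text{or}\qquad G(u_j,r)>0\ge G(u_{j+1},r).
\end{equation}
In particular $r\in I_{u_j}$.
\end{lemma}

\begin{proof}
We may assume $j\ge0$. For $0\le i\le J$, the function $k_i(\sigma)=K_{P_i(\sigma)}(t,x)$ satisfies
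\[
k_i'(\sigma)=-G\big(u_i,r_{P_i(\sigma)}(t,x)\big)\qquad\text{for }\sigma<t.
\]
Since the point is regular, $r_{P_J(\sigma)}(t,x)\in\{0,R\}$ for $\sigma$ close to $t$, and so $k_J'\ge0$ there.
As $s$ is the least minimizer, it follows that $s<t$.
By~\eqref{eq:redundant} and the minimality of $j$, we also have $s>t_j$.
Therefore $k_j'(s)\le0$, that is, $G(u_j,r)\ge0$.

Suppose $G(u_j,r)>0$. Then $s$ is the right endpoint of the interval in~\eqref{eq:C}, so $s=t_{j+1}<t$ and $z=y_j+hu_j$. By~\eqref{eq:sub},
\[
m+L(t-s,x-z)=M_j(t,x)\le M_j(s,z)+L(t-s,x-z),
\]
while $M_j(s,z)\le K_p(s,z)=m$. Hence $M_j(s,z)=m\ge n_j$, and the AV is not moved back in Step~2.
Thus $y_{j+1}=z$, $n_{j+1}=m$ and $p=P_{j+1}(s)$.
Consequently $k_{j+1}(s)=N^h(t,x)\le k_{j+1}(\sigma)$ for $\sigma$ slightly larger than $s$.
This gives $k_{j+1}'(s)\ge0$, that is, $G(u_{j+1},r)\le0$.
\end{proof}

Since $s<t$, the $C^1$ function $K_p$ touches $N^h$ from above at $(t,x)$.
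So at every regular point where $N^h$ is differentiable, and hence almost everywhere,
\begin{equation}\label{eq:grad}
\rho^h(t,x)=r_p(t,x),\qquad \pt N^h(t,x)=f(\rho^h(t,x)).
\end{equation}

\subsection{Total variation estimate}\label{sse:tv}

\begin{prop}\label{pr:tv}
For every $J\ge0$ and $t\in\,]t_J,t_{J+1}[$,
\begin{equation}\label{eq:tv}
\tv(\rho^h(t,\cdot))\le\Gamma:=\tv(\rho_0)+2R+\frac4\beta\,\tv(u).
\end{equation}
\end{prop}

\begin{proof}
We fix $t$ and regard all functions as functions of $x$.
Let $E_j$ be the set on which $j$ is the least index with $C_j=N^h$.
Applying Kato's inequality (Lemma~\ref{le:kato}) successively to $M_j=\min\{M_{j-1},C_j\}$, we obtain the inequality between measures
\begin{equation}\label{eq:sum}
-(\rho^h)'=(N^h)''\le\sum_{j=-1}^J\one_{E_j}\,C_j''.
\end{equation}
For a bounded integrable function, the positive and the negative variation both equal half of the total variation.
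So, by Theorem~\ref{th:LH}, the positive part of $C_{-1}''$ has mass at most $\tv(\rho_0)/2$.

For $j\ge0$, the function $K_{P_j(s)}(t,x)$ is jointly convex in $(s,x)$.
Hence $C_j$ is convex, with slopes in $[-R,0]$. In particular $C_J''(\R)\le R$.

Let now $0\le j<J$. At every point the convex function $C_j$ is touched from above by one of the $C^1$ functions $K_{P_j(s)}(t,\cdot)$.
Thus $C_j$ is $C^1$, and $-C_j'=r_{P_j(s)}$ at that point.
By~\eqref{eq:first}, at the regular points of $E_j$ the value of $-C_j'$ lies in $I_{u_j}\setminus I_{u_{j+1}}$ or is an endpoint of one of these two intervals.
At most one point of $E_j$ is not regular.
Since $C_j'$ is continuous and monotone, the measure $C_j''$ has no atoms, and its image under $-C_j'$ is Lebesgue measure on the range of $-C_j'$.
By Lemma~\ref{le:I},
\[
C_j''(E_j)\le|I_{u_j}\setminus I_{u_{j+1}}|\le\frac2\beta\,|u_{j+1}-u_j|.
\]
Summing in~\eqref{eq:sum}, we find that the negative variation of $\rho^h$ is at most $\Gamma/2$. This proves~\eqref{eq:tv}.
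\end{proof}

\subsection{Existence of solutions}\label{sse:existence}

We can now state the theorem of Garavello, Goatin, Liard and Piccoli~\cite[Theorem 3.1]{GGLP}. Their assumption $u\in L^1(\R^+)$ is not needed.

\begin{theorem}\label{th:main}
Assume \textbf{\textup{(F)}}. Let $y_0\in\R$, and let $\rho_0\in L^1(\R;[0,R])$ and $u:\R^+\to[0,V]$ have finite total variation.
Then~\eqref{eq:model} has a solution $(\rho,y)$ in the sense of Definition~\ref{def:sol}, with $\tv(\rho(t,\cdot))\le\Gamma$ for every $t\ge0$.
\end{theorem}

We first construct the pair $(\rho,y)$.
By~\eqref{eq:steps} and Ascoli's theorem, along a sequence $h\to0$ the piecewise affine interpolants of $(y_j)$ and $(n_j)$ converge locally uniformly to Lipschitz functions $y$ and $n$.
From now on $h$ belongs to this sequence. We have $y(0)=y_0$ and, since $u$ is continuous a.e.,
\begin{equation}\label{eq:upper}
0\le\dot y\le u,\qquad 0\le\dot n\le F(u)\qquad\text{a.e.}
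\end{equation}
The sources $P_j(s)$, $s\in[t_j,t_{j+1}]$, converge to $P(s)=(s,y(s),n(s))$, uniformly for bounded $s$.
Since $L$ is Lipschitz continuous, $N^h$ converges locally uniformly to the Lipschitz function
\begin{equation}\label{eq:N}
N(t,x)=\min\Big\{S_tN_0(x),\ \min_{0\le s\le t}K_{P(s)}(t,x)\Big\}.
\end{equation}
Moreover $N(0,\cdot)=N_0$, and $N^h(t_j,y_j)=n_j$ gives $N(t,y(t))=n(t)$.

Set $\rho=-\px N$. It takes values in $[0,R]$, and $\rho(t,\cdot)$ is integrable because $N$ is bounded.
Every $t\ge0$ is a limit of times $\tau_h$ which are not multiples of $h$, and then $\rho^h(\tau_h,\cdot)\to\rho(t,\cdot)$ in distributions.
So Proposition~\ref{pr:tv} and lower semicontinuity give $\tv(\rho(t,\cdot))\le\Gamma$.
In particular the traces $\rho_\pm(t)$ exist for every $t$.

\begin{lemma}\label{le:away}
The function $\rho$ satisfies the Kruzhkov entropy inequalities in the open set $\{t>0,\ x\ne y(t)\}$.
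Moreover $\|\rho(t,\cdot)-\rho(s,\cdot)\|_{L^1}\le\Lambda\Gamma|t-s|$ for all $s,t\ge0$, and
\begin{equation}\label{eq:RH}
\dot n=f(\rho_\pm)-\dot y\,\rho_\pm\qquad\text{for a.e.\ }t>0.
\end{equation}
\end{lemma}

\begin{proof}
For any point of the open set, we can choose $\tau>0$ and a neighborhood $U\subset\{t>\tau\}$ of the point such that $|x-y(s)|\ge\Lambda(t-s)$ whenever $(t,x)\in U$ and $\tau\le s\le t$.
By~\eqref{eq:far}, we then have $K_{P(s)}(t,x)=n(s)+R\,(y(s)-x)^+$, which is nondecreasing in $s\in[\tau,t]$.
So on $U$ only the sources with time at most $\tau$ are needed in~\eqref{eq:N}.
Each of them satisfies $K_p(t,\cdot)=S_{t-\tau}[K_p(\tau,\cdot)]$, by~\eqref{eq:sub} and its equality case.
Exchanging the two minima, we get
\[
N(t,x)=S_{t-\tau}[N(\tau,\cdot)](x)\qquad\text{on }U.
\]
Theorem~\ref{th:LH} and a partition of unity give the first assertion. They also show that $\pt N=f(\rho)$ a.e.

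For $\psi\in C^1_c(\R)$ with $|\psi|\le1$, it follows that
\[
\int_\R\big(\rho(t,x)-\rho(s,x)\big)\psi(x)\,dx=\int_s^t\!\int_\R f(\rho(\sigma,x))\,\psi'(x)\,dx\,d\sigma\le\Lambda\Gamma|t-s|,
\]
which is the second assertion.
Finally, by the chain rule and Fubini's theorem, for a.e.\ $\xi$ and all $t>0$,
\[
N(t,y(t)+\xi)-N_0(y_0+\xi)=\int_0^t\big(f(\rho)-\dot y\,\rho\big)(s,y(s)+\xi)\,ds.
\]
Letting $\xi\to0^\pm$, we obtain~\eqref{eq:RH} by dominated convergence.
\end{proof}

The next lemma gives the lower bounds which complement~\eqref{eq:upper}.

\begin{lemma}\label{le:lower}
Let $\bar t>0$ be a time at which $u$ is continuous and $y$, $n$ are differentiable. Then, at time $\bar t$:
\begin{enumerate}
\item[\textup{(i)}] $\dot y\ge\min\{u,v(\rho_+)\}$;
\item[\textup{(ii)}] if $\rho_->\rho_+$, then $\dot y\ge u$ and $\dot n\ge F(u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\bar u=u(\bar t)$, $\bar y=y(\bar t)$ and $\rho_\pm=\rho_\pm(\bar t)$, and define
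\[
A=I_{\bar u}\cup\{r:\ \rho_-\le r\le\rho_+\}.
\]
The second set is empty when $\rho_->\rho_+$.

\smallskip
\textbf{Step 1.} Let $O$ be a relatively open subset of $[0,R]$ containing $A$.
We claim that there is a ball $U$ centered at $(\bar t,\bar y)$ such that $\rho^h\in O$ a.e.\ in $U$ for all small $h$.

Suppose not. By~\eqref{eq:grad}, along a subsequence $h\to0$ there are regular points $(\tau_h,x_h)\to(\bar t,\bar y)$ whose first sources $p_h$ satisfy $r_h:=r_{p_h}(\tau_h,x_h)\notin O$.
These sources are bounded, so we may assume that $p_h\to p=(s,z,m)$ with $s\le\bar t$, and that $r_h\to r\notin O$.

If $s=\bar t$, then for small $h$ the point $(\tau_h,x_h)$ has an index $j=j(h)\ge0$, and $t_j\to\bar t$.
Lemma~\ref{le:first} gives $G(u_j,r_h)\ge0$, whence $r\in I_{\bar u}$.

If $s<\bar t$, we pass to the limit in $N^h(\tau_h,\cdot)\le K_{p_h}(\tau_h,\cdot)$, where equality holds at $x_h$.
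We find that the $C^1$ function $K_p(\bar t,\cdot)$ touches $N(\bar t,\cdot)$ from above at $\bar y$, with slope $-r$.
The one-sided slopes of $N(\bar t,\cdot)$ at $\bar y$ are $-\rho_\pm$, so $\rho_-\le r\le\rho_+$.

In both cases $r\in A\subset O$, a contradiction.

\smallskip
\textbf{Step 2.} Let $w<\min\{\bar u,\min_Av\}$ and apply Step~1 with $O=\{r:\ v(r)>w\}$. By~\eqref{eq:grad},
\[
\pt N^h+w\,\px N^h=\rho^h\big(v(\rho^h)-w\big)\ge0\qquad\text{a.e.\ in }U.
\]
Hence $N^h$ is nondecreasing along almost every segment of speed $w$ in $U$, and by continuity along all of them.
So, for small $h$ and for $t_j$ in a fixed small neighborhood of $\bar t$, we have $w<u_j$ and
\[
N^h(t_{j+1},y_j+hw)\ge N^h(t_j,y_j)=n_j.
\]
By~\eqref{eq:y}, this implies $y_{j+1}\ge y_j+hw$. Letting $h\to0$ gives $\dot y(\bar t)\ge w$, and therefore
$\dot y(\bar t)\ge\min\{\bar u,\min_Av\}$.
Now $v\ge\bar u$ on $I_{\bar u}$ by Lemma~\ref{le:I}, and $v(r)\ge v(\rho_+)$ for $r\le\rho_+$.
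This proves~(i) and the first inequality in~(ii).

\smallskip
\textbf{Step 3.} Assume $\rho_->\rho_+$, so that $A=I_{\bar u}$.
Given $\eps>0$, apply Step~1 with $O=\{r:\ G(\bar u,r)>-\eps\}$.
For small $h$ and for $t_j$ in a fixed small neighborhood of $\bar t$,
\[
\pt N^h+u_j\,\px N^h=f(\rho^h)-u_j\rho^h\ge F(\bar u)-2\eps\qquad\text{a.e.\ in }U.
\]
We integrate along a segment as in Step~2. Since $N^h$ is nonincreasing in $x$, we get
\[
n_{j+1}\ge N^h(t_{j+1},y_j+hu_j)\ge n_j+h\big(F(\bar u)-2\eps\big).
\]
Letting $h\to0$ and then $\eps\to0$ gives $\dot n(\bar t)\ge F(\bar u)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The total variation bound and points~1 and~2 of Definition~\ref{def:sol} follow from the construction and Lemma~\ref{le:away}.
Since $F$ is nonincreasing, \eqref{eq:upper} and~\eqref{eq:RH} give
\[
0\le f(\rho_\pm)-\dot y\,\rho_\pm=\dot n\le F(u)\le F(\dot y)\qquad\text{a.e.},
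\]
which contains point~4.
The first inequality shows that $\dot y\le v(\rho_+)$ when $\rho_+>0$, and the same holds when $\rho_+=0$ because $v(0)=V$.
Together with $\dot y\le u$ and Lemma~\ref{le:lower}(i), this proves point~5.

For point~3 we use the standard cut-off argument; compare~\cite{AGS,Sy2}.
Let $\chi(\xi)=\min\{1,(|\xi|-1)^+\}$.
By Lemma~\ref{le:away}, the Kruzhkov inequality holds for the Lipschitz test function
\[
\varphi(t,x)\,\chi(t/\delta)\,\chi\big((x-y(t))/\eps\big),\qquad t>0.
\]
Let $\delta\to0$, using the $L^1$ continuity of $\rho$ in time, and then let $\eps\to0$. We obtain
\begin{equation}\label{eq:cut}
\mathcal E_\kappa(\varphi)+\int_{\R^+}(Q_+-Q_-)\,\varphi(t,y(t))\,dt\ge0,
\end{equation}
where $Q_\pm=\sgn(\rho_\pm-\kappa)\big(f(\rho_\pm)-f(\kappa)\big)-\dot y\,|\rho_\pm-\kappa|$.
Set $d(r)=f(r)-\dot y\,r-\dot n$. This function is concave on $[0,R]$ and vanishes at $\rho_\pm$ by~\eqref{eq:RH}. Hence, for a.e.\ $t$,
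\[
Q_+-Q_-=\big(\sgn(\rho_--\kappa)-\sgn(\rho_+-\kappa)\big)\,d(\kappa).
\]
This is zero unless $\kappa$ lies strictly between the two traces.
If $\rho_-<\kappa<\rho_+$, it equals $-2d(\kappa)\le0$.
If $\rho_+<\kappa<\rho_-$, then Lemma~\ref{le:lower}(ii) and~\eqref{eq:upper} give $\dot y=u$ and $\dot n=F(\dot y)$, so it equals $2G(\dot y,\kappa)$.
Thus $Q_+-Q_-\le2G(\dot y,\kappa)^+$ a.e., and~\eqref{eq:cut} implies~\eqref{eq:entropy}.
\end{proof}

\appendix

\section{A technical lemma}\label{se:kato}

The following is a one-dimensional form of Kato's inequality~\cite{Ka}.

\begin{lemma}\label{le:kato}
Let $a,b:\R\to\R$ be continuous functions whose second distributional derivatives are Radon measures.
Then the same holds for $\min\{a,b\}$, and
\[
(\min\{a,b\})''\le\one_{\{a\le b\}}\,a''+\one_{\{a>b\}}\,b''.
\]
\end{lemma}

\begin{proof}
Set $g=a-b$, so that $\min\{a,b\}=a-g^+$.
If $\phi$ is smooth and convex, the mollifications $g_\eps$ of $g$ satisfy $(\phi(g_\eps))''\ge\phi'(g_\eps)\,g_\eps''$.
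As $\eps\to0$, we have $g_\eps\to g$ locally uniformly, and $g_\eps''\to g''$ weakly with locally bounded mass.
Hence $(\phi(g))''\ge\phi'(g)\,g''$.
Now take functions $\phi$ which vanish on $]-\infty,0]$ and whose derivatives increase pointwise to $\one_{]0,+\infty[}$.
Dominated convergence gives $(g^+)''\ge\one_{\{g>0\}}\,g''$, which is the stated inequality.
Finally, a distribution bounded above by a Radon measure is itself a Radon measure.
\end{proof}

\end{document}
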